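\documentclass[a4paper,reqno]{amsart}
\usepackage{amssymb,enumitem}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{claim}{Claim}

\DeclareMathOperator\qn{qn}
\DeclareMathOperator\tn{tn}
\newcommand{\p}{\operatorname{p}}
\newcommand{\dep}{\operatorname{d}}
\newcommand{\up}{N^{\uparrow}}
\let\leq\leqslant
\let\geq\geqslant
\setlist[enumerate]{label=\textup{(\roman*)},noitemsep,topsep=2pt,leftmargin=*,widest=iii}

\begin{document}
\title{On the queue-number of graphs with an excluded minor}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The \emph{queue-number} of a graph is the least number of classes into which its edges can be split so that, for some linear order of the vertices, no class contains two nested edges. Wiechert proved that tree-width $k$ implies queue-number at most $2^k-1$ and track-number at most $2^{O(k^2)}$.

We extend both bounds from tree-width to excluded minors: every $K_t$-minor-free graph has queue-number at most $2^t\,t^{O(1)}$ and track-number at most $2^{O(t^2)}$. The earlier bounds for these graphs were at least exponential in the parameters of the Graph Minor Structure Theorem.

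For $K_{s,t}$-minor-free graphs with $s$ fixed, we obtain a bound on the queue-number that is polynomial in $t$. The underlying decomposition also gives nonrepetitive colorings of $K_t$-minor-free graphs with $2^{O(t)}$ colors.
\end{abstract}

\maketitle

\section{Introduction}
Given a linear order on the vertices of a graph, a \emph{queue} is a set of edges no two of which are nested. A \emph{queue layout} of $G$ is a vertex order together with a partition of $E(G)$ into queues, and the \emph{queue-number} $\qn(G)$ is the least number of queues in such a layout. The parameter goes back to Heath, Leighton and Rosenberg~\cite{HLR92,HR92}, who conjectured that it is bounded on planar graphs.

The first general structural result was due to Dujmovi\'c, Morin and Wood~\cite{DMW05}. They bounded the queue-number by a double exponential function of the tree-width. Wiechert~\cite{Wie17} reduced this to $2^k-1$ for tree-width $k$. Dujmovi\'c, Joret, Micek, Morin, Ueckerdt and Wood~\cite{DJMMUW} then proved the planar conjecture with $49$ queues; see Pupyrev~\cite{Pup26} for a recent improvement. They also showed that the queue-number is bounded on every proper minor-closed class.

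This paper is about the size of that last bound. We show that excluding $K_t$ as a minor gives essentially the same guarantee as the much stronger assumption of having tree-width $t$.

\subsection{Queue layouts and excluded minors}
The proof in~\cite{DJMMUW} uses the Graph Minor Structure Theorem of Robertson and Seymour~\cite{RS03}. It pays a factor that is exponential in the width of the vortices, and a further factor that is at least exponential in the size of the clique-sums. Gorsky, Seweryn and Wiederrecht~\cite{GSW} proved that for $K_t$-minor-free graphs these parameters can be taken to be $O(t^{115})$. Even with their theorem, a polynomial of high degree remains in the exponent. We know of no earlier bound of the form $2^{O(t)}$.

Our main result removes all parameters of the structure theorem from the exponent.

\begin{theorem}\label{thm:qn}
Let $t\geq 3$. Every $K_t$-minor-free graph $G$ satisfies
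\[
 \qn(G)\leq 2^t\,t^{O(1)}.
\]
\end{theorem}

Graphs of tree-width at most $k$ have no $K_{k+2}$ minor. So, up to the polynomial factor, Theorem~\ref{thm:qn} contains Wiechert's theorem, and any smaller base than $2$ would already be an improvement for bounded tree-width. We do not obtain such an improvement, and we prove no lower bounds.

If the excluded minor is an unbalanced complete bipartite graph, then the larger side contributes only polynomially.

\begin{theorem}\label{thm:kst}
Let $t\geq s\geq 2$. Every $K_{s,t}$-minor-free graph $G$ satisfies
\[
 \qn(G)\leq t^{O(s^2)}.
\]
\end{theorem}

A graph $J$ with a vertex cover of size $s$ is a minor of $K_{s,|V(J)|+s^2}$. Hence, for graphs $J$ of bounded vertex cover number, the queue-number of $J$-minor-free graphs is polynomial in $|V(J)|$.

\subsection{Track layouts}
A \emph{track layout} is a proper vertex coloring with a linear order on each color class, such that no two edges between the same two classes cross. The least possible number of colors is the \emph{track-number} $\tn(G)$. Wiechert~\cite{Wie17} showed that tree-width $k$ implies track-number at most $(k+1)(2^{k+1}-2)^k=2^{O(k^2)}$; see~\cite{BDHK} for a recent table of bounds. Proper minor-closed classes have bounded track-number~\cite{DJMMUW}, with a bound derived from the one on their queue-number. Here too we match the order of the bound for tree-width.

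\begin{theorem}\label{thm:tn}
Let $t\geq3$. Every $K_t$-minor-free graph $G$ satisfies
\[
 \tn(G)\leq 2^{O(t^2)}.
\]
\end{theorem}

\subsection{Three-dimensional drawings}
An $n$-vertex graph with $\ell$ tracks has a crossing-free straight-line drawing in an $O(\ell)\times O(\ell)\times O(n)$ grid~\cite{DMW05}. By Theorem~\ref{thm:tn}, a grid of size $2^{O(t^2)}\times2^{O(t^2)}\times O(n)$ suffices for $K_t$-minor-free graphs. Wiechert obtained these dimensions for tree-width $t$. If one allows an extra factor $\log n$ in the volume, then a polynomial dependence on $t$ follows from a theorem of Balogh and White~\cite{BW24}.

\subsection{Nonrepetitive colorings}
A vertex coloring is \emph{nonrepetitive} if there is no path of even order whose two halves carry the same sequence of colors. The least number of colors in such a coloring is denoted by $\pi(G)$. K\"undgen and Pelsmajer~\cite{KP08} proved that $\pi(G)\leq4^k$ for tree-width $k$. Dujmovi\'c, Esperet, Joret, Walczak and Wood~\cite{DEJWW} bounded $\pi$ on proper minor-closed classes, again exponentially in the parameters of the structure theorem. Our decomposition gives the following.

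\begin{theorem}\label{thm:pi}
Let $t\geq3$. Every $K_t$-minor-free graph $G$ satisfies
\[
 \pi(G)\leq16^t\,t^{O(1)}.
\]
\end{theorem}

\subsection{Proof ideas and organization}
We partition the graph twice. First we split it into \emph{regions}, which are arranged as a $(t-1)$-tree. A region is covered by polynomially many bags of the decomposition from the structure theorem. Each subgraph hanging below a region has at most $t-2$ neighbors outside that region, however large the clique-sums are. Next we delete polynomially many vertices from each region and split the rest into \emph{cells}. The cells are arranged as a $t$-tree, and each has only polynomially many vertices in each layer of a layering.

Wiechert's layout names its queues by subsets of a set of $k$ coordinates. Applying it to both partitions gives $4^t\,t^{O(1)}$ queues. To reach $2^t\,t^{O(1)}$ we construct the cells so that the two applications share their coordinates. If a subgraph below a region has $j$ neighbors outside that region, then its edges to the region use only the first $j+1$ coordinates in the outer layout, and only the remaining ones in the inner layout.

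Several ingredients come from earlier work. The order in Lemma~\ref{lem:order} is Wiechert's, and we extract further properties from it. The use of minimal hitting sets in Lemma~\ref{lem:cells} is due to Illingworth, Scott and Wood~\cite{ISW}, who obtained partitions with a quotient of tree-width $t-2$ for $K_t$-minor-free graphs of bounded tree-width or bounded layered tree-width. Hitting sets have been combined with a layered form of the structure theorem before, in~\cite{Grid}. Layouts that compare first layers and then parts appear in~\cite{DJMMUW}.

Section~\ref{sec:prel} collects the tools, and Section~\ref{sec:part} constructs the two partitions. Theorems~\ref{thm:qn}, \ref{thm:kst} and \ref{thm:tn} are proved in Section~\ref{sec:upper}, and Theorem~\ref{thm:pi} in Section~\ref{sec:nonrep}. Section~\ref{sec:open} lists some questions.

\section{Preliminaries}\label{sec:prel}
Graphs are finite and simple. For $S\subseteq V(G)$, let $N(S)$ be the set of vertices outside $S$ that have a neighbor in $S$. We call $S$ \emph{connected} if it is nonempty and $G[S]$ is connected. The \emph{components} of $S$ are the vertex sets of the components of $G[S]$. Two disjoint sets are \emph{adjacent} if an edge joins them. In a rooted tree, every vertex counts as its own ancestor and descendant.

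\subsection{Queue and track layouts}
Let $<$ be a linear order on $V(G)$. Two edges are \emph{nested} if both ends of one lie strictly between the ends of the other. In a proper coloring whose classes are ordered by $<$, two edges $uv$ and $u'v'$ \emph{cross} if $u,u'$ share a color, $v,v'$ share a color, $u<u'$ and $v'<v$.

A set of ordered pairs of vertices is \emph{monotone} if
\[
 u<u'\quad\text{implies}\quad v<v'
\]
for all its members $(u,v)$ and $(u',v')$. A monotone set of oriented edges is a queue. Indeed, suppose that $u<u'$. If $u'$ and $v'$ lie strictly between $u$ and $v$, then $u<v'<v$. If $u$ and $v$ lie strictly between $u'$ and $v'$, then $v'<v<u'$. Both contradict $v<v'$.

\subsection{Tree-decompositions}
A \emph{tree-decomposition} of $G$ consists of a tree $T$ and \emph{bags} $W_\tau\subseteq V(G)$, for $\tau\in V(T)$, such that every edge lies in a bag and the nodes whose bags contain a given vertex form a nonempty subtree. The \emph{adhesion set} of an edge $\tau\tau'$ of $T$ is $W_\tau\cap W_{\tau'}$. The \emph{torso} at $\tau$ is obtained from $G[W_\tau]$ by turning the adhesion sets of the edges at $\tau$ into cliques. We use the following standard consequence of the Helly property of subtrees.

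\begin{lemma}[\cite{RS86}]\label{lem:helly}
Let $\mathcal F$ be a family of connected sets in a graph with a given tree-decomposition. If $\mathcal F$ has no $h+1$ pairwise disjoint members, then the union of at most $h$ bags meets every member of $\mathcal F$.
\end{lemma}

A \emph{layering} of $G$ is a map $\lambda\colon V(G)\to\mathbb Z$ with $|\lambda(u)-\lambda(v)|\leq1$ for all edges $uv$. Its fibers are the \emph{layers}. A graph has \emph{layered tree-width} at most $c$ if it has a layering and a tree-decomposition such that each bag has at most $c$ vertices in each layer. This property is preserved by subgraphs and disjoint unions.

A tree-decomposition is a \emph{$c$-decomposition} if all adhesion sets have size at most $c$, and for every node $\tau$ there is a set $A_\tau\subseteq W_\tau$ of size at most $c$ whose deletion from the torso at $\tau$ leaves a graph of layered tree-width at most $c$.

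\begin{theorem}[\cite{GSW,DMW17}]\label{thm:structure}
Every $K_t$-minor-free graph has a $c$-decomposition with $c=t^{O(1)}$.
\end{theorem}

This combines two results. By~\cite{GSW}, there is a tree-decomposition in which each torso, after the deletion of at most $a$ vertices, is embedded in a surface of Euler genus at most $g$ up to at most $p$ vortices of width at most $k$, where $a,g,p,k\leq t^{O(1)}$. By~\cite{DMW17}, such an almost embedded graph has layered tree-width at most $\ell=(k+1)(2g+2p+3)$. A clique in it lies in one bag and in two layers, so all adhesion sets have size at most $a+2\ell$.

\subsection{Excluded minors}
Apart from Theorem~\ref{thm:structure}, the partitions use the excluded minor only through one property. Let $s\geq1$ and let $f$ be a nondecreasing function with positive integer values. We call $G$ \emph{$(s,f)$-sparse} if the following holds: whenever $U_1,\dots,U_n,F_1,\dots,F_h$ are pairwise disjoint connected sets and every $F_j$ is adjacent to at least $s$ of the sets $U_i$, we have $h\leq f(n)$.

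\begin{lemma}\label{lem:sparse}
Every $K_t$-minor-free graph is $(t-1,\,n^2+1)$-sparse, and every $K_{s,t}$-minor-free graph is $(s,\,tn^s+1)$-sparse.
\end{lemma}
\begin{proof}
For the first statement, process $F_1,\dots,F_h$ in turn. The sets $U_i$ adjacent to $F_j$ are not pairwise adjacent, since otherwise $t-1$ of them and $F_j$ would form a $K_t$ minor. Choose two nonadjacent ones and add $F_j$ to one of them. The sets $U_i$ remain disjoint and connected, and the number of adjacent pairs among them grows. Hence $h\leq\binom n2$.

For the second statement, any $s$ of the sets $U_i$ are all adjacent to at most $t-1$ common sets $F_j$. Hence $h\leq(t-1)\binom ns$.
\end{proof}

\subsection{Rooted $k$-trees}
Let $H$ be a graph with a rooted tree on $V(H)$ such that every edge of $H$ joins a vertex to one of its ancestors. We write $\p(y)$ for the parent of $y$. The ancestors adjacent to $y$ are its \emph{upper neighbors}, and they form the set $\up(y)$. We call $H$ a \emph{rooted $k$-tree} if every nonroot vertex $y$ satisfies
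\[
 |\up(y)|\leq k\qquad\text{and}\qquad \p(y)\in\up(y)\subseteq\up(\p(y))\cup\{\p(y)\}.
\]
Then every set $\up(y)\cup\{y\}$ is a clique, so $H$ has tree-width at most $k$ and a proper $(k+1)$-coloring. Moreover, an upper neighbor $u$ of $y$ is an upper neighbor of every other vertex on the tree path from $u$ to $y$. When we write an edge as $uy$, the first vertex is the ancestor.

Give the root \emph{depth} $0$, and set $\dep(y)=1+\min\{\dep(u):u\in\up(y)\}$ for all other $y$. Induction from the root shows that
\[
 \dep(y)-1\leq\dep(u)\leq\dep(\p(y))\leq\dep(y)\qquad\text{for all }u\in\up(y).
\]
Deleting the tree edges whose ends have different depths splits the tree into subtrees, which we call \emph{pieces}. The root forms a piece by itself. The \emph{anchor} of any other piece is the parent of its top vertex. For $k\geq1$ we have the following two facts.
\begin{enumerate}[label=(P\arabic*),widest=P2]
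\item\label{P1} Every nonroot vertex has an upper neighbor outside its piece. Hence every piece induces a rooted $(k-1)$-tree.
\item\label{P2} Let $uy$ be an edge that does not lie within a piece, and let $b$ be the anchor of the piece of $y$. Then $\dep(y)=\dep(u)+1$, the vertices $u$ and $b$ lie in the same piece, and $u=b$ or $u\in\up(b)$.
\end{enumerate}
For \ref{P2}, note that depth is nondecreasing along the tree path from $u$ to $y$ and grows by exactly one in total, and that $b$ lies on this path.

The next lemma is Wiechert's construction~\cite{Wie17}, with the queues named by sets. Property \ref{o:mono} gives his bound. The other three properties allow us to combine two such layouts.

\begin{lemma}\label{lem:order}
Let $H$ be a rooted $k$-tree in which the children of each vertex are linearly ordered. There are a linear order $<$ on $V(H)$ and nonempty sets $w(uy)\subseteq\{0,\dots,k-1\}$, one for each edge $uy$, with the following properties.
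\begin{enumerate}
\item\label{o:mono} If $w(uy)=w(u'y')$ and $u<u'$, then $y<y'$.
\item\label{o:child} If $w(uy)=w(uy')$, the vertices $y$ and $y'$ descend from distinct children $x$ and $x'$ of $u$, and $x$ precedes $x'$ among these children, then $y<y'$.
\item\label{o:low} If $y$ descends from the child $x$ of $u$, then every element of $w(uy)$ is smaller than $|\up(x)|$.
\item\label{o:high} If the first $a$ vertices on the tree path from the root to $y$ all lie in $\up(y)$, and $u$ is not one of them, then every element of $w(uy)$ is at least $a$.
\end{enumerate}
\end{lemma}
\begin{proof}
We use induction on $k$. A rooted $0$-tree is a single vertex. For $k\geq1$, apply the induction hypothesis to each piece. The order $<$ lists the pieces one after another, each in its own order. Pieces are sorted by depth. Pieces of equal depth are sorted by the positions of their anchors. Pieces with the same anchor are sorted by the given order on their top vertices, which are children of that anchor.

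For an edge $uy$ within a piece, take its set from the induction hypothesis and add $1$ to every element. For any other edge $uy$, let $b$ be as in \ref{P2} and put
\[
 w(uy)=\{0\}\ \text{ if }u=b,\qquad w(uy)=\{0\}\cup w(ub)\ \text{ if }u\neq b.
\]
Thus $0\in w(uy)$ exactly when $uy$ joins two different pieces. Below, $b'$ denotes the anchor of the piece of $y'$.

\ref{o:mono} If both edges lie within pieces, the statement follows by induction when the pieces coincide, and it is clear when they differ. Otherwise both edges join different pieces. If $\dep(u)<\dep(u')$, then $\dep(y)<\dep(y')$. If $\dep(u)=\dep(u')$, it suffices to show that $b<b'$. This is clear if $u$ and $u'$ lie in different pieces, or if $u=b$ and $u'=b'$. In the remaining case $w(ub)=w(u'b')$, and induction applies.

\ref{o:child} If both edges lie within the piece of $u$, then so do $x$ and $x'$, and induction applies. If their common set is $\{0\}$, then $x$ and $x'$ are the top vertices of the pieces of $y$ and $y'$, both with anchor $u$, so $y<y'$. Otherwise $b$ and $b'$ descend from $x$ and $x'$, and $w(ub)=w(ub')$. By induction $b<b'$, and hence $y<y'$.

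\ref{o:low} If $uy$ lies within a piece, then $x$ lies in that piece and has at most $|\up(x)|-1$ upper neighbors there, by \ref{P1}. The statement follows by induction. Otherwise it follows from $|\up(x)|\geq1$ and, if $u\neq b$, from the previous case applied to $ub$.

\ref{o:high} We may assume that $a\geq1$. Since the root is an upper neighbor of $y$, all other vertices on the path from the root to $y$ have depth $1$. They lie in one piece, whose top vertex is the second vertex of the path. Apply the induction hypothesis to this piece with $a-1$ in place of $a$.
\end{proof}

We call $w(uy)$ the \emph{word} of the edge $uy$.

\section{Regions and cells}\label{sec:part}
In this section $G$ is a connected $(s,f)$-sparse graph with a $c$-decomposition $(T,(W_\tau))$, where $c\geq1$. Put
\begin{equation}\label{eq:param}
 a_0=4c\,(f(2c)+3),\qquad n_0=s+2c+a_0,\qquad m=n_0+c\,f(n_0).
\end{equation}

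\begin{lemma}\label{lem:regions}
There is a partition of $V(G)$ into \emph{regions}, which are the vertices of a rooted $s$-tree $\mathcal R$, with the following properties. For a region $X$, let $C(X)$ be the union of its descendants.
\begin{enumerate}
\item\label{r:conn} The set $C(X)$ is connected, and $\up(X)$ is the set of regions meeting $N(C(X))$.
\item\label{r:few} We have $|N(C(X))|\leq2c$. If $X$ is not the root, then at most $s-1$ vertices of $N(C(X))$ lie outside $\p(X)$.
\item\label{r:torso} Let $G_X$ be obtained from $G[X]$ by turning $N(C(X'))\cap X$ into a clique for every child $X'$ of $X$. There is a set $A_X\subseteq X$ of size at most $a_0$ such that $G_X-A_X$ has layered tree-width at most $c$.
\end{enumerate}
\end{lemma}
\begin{proof}
For a subtree $T'$ of $T$, let $V[T']$ be the set of vertices that occur only in bags of $T'$. We work recursively with pairs $(T_C,C)$, where at most two edges of $T$ leave the subtree $T_C$, and $C$ is a component of $V[T_C]$. We start with $(T,V(G))$.

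Given such a pair, let $Z=N(C)$. Every vertex of $Z$ occurs both in a bag of $T_C$ and in a bag outside $T_C$. So it lies in the adhesion set of an edge leaving $T_C$, and $|Z|\leq2c$.

Consider the connected subsets of $C$ that have at least $s$ neighbors in $Z$. By sparsity, applied to the singletons of $Z$, at most $f(2c)$ of them are pairwise disjoint. By Lemma~\ref{lem:helly}, they are all met by the bags of at most $f(2c)$ nodes of $T_C$. Add to these nodes one node whose bag meets $C$, and the ends in $T_C$ of the edges leaving $T_C$. Then add all nodes of degree at least $3$ in the smallest subtree containing the nodes chosen so far. This gives a set $S\subseteq V(T_C)$ with $|S|\leq2(f(2c)+3)$. Every component of $T_C-S$ is left by at most two edges of $T$, and these edges end in $S$. Define the region
\[
 X=C\cap\bigcup_{\tau\in S}W_\tau .
\]

Every component $C'$ of $C\setminus X$ is a component of $V[T']$ for some component $T'$ of $T_C-S$. We continue with the pair $(T',C')$, and the region chosen in $C'$ becomes a child of $X$. Thus $C(X)=C$. We have $N(C')\subseteq X\cup Z$. The set $C'$ has a neighbor in $X$ because $C$ is connected. It has at most $s-1$ neighbors in $Z$ because it avoids the bags of $S$. Defining upper neighbors as in \ref{r:conn}, we therefore obtain a rooted $s$-tree that satisfies \ref{r:conn} and \ref{r:few}.

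It remains to prove \ref{r:torso}. Root $T$ arbitrarily. Let $A_X$ consist of the vertices of $X$ that lie, for some $\tau\in S$, in $A_\tau$ or in the adhesion set of the edge from $\tau$ to its parent. Then $|A_X|\leq2c|S|\leq a_0$. If $v\in X\setminus A_X$ lies in $W_\tau$ with $\tau\in S$, then $\tau$ is the highest node whose bag contains $v$. Hence the sets $X_\tau=(X\setminus A_X)\cap W_\tau$, for $\tau\in S$, partition $X\setminus A_X$.

Suppose that an edge of $G$ joins $X_\tau$ and $X_{\tau'}$. The subtrees of its ends intersect, so one of $W_\tau,W_{\tau'}$ contains both ends, and therefore $\tau=\tau'$. Now consider a pair $(T',C')$ as above. The set $N(C')$ is covered by the adhesion sets of the edges leaving $T'$. If such an edge leads down to a node of $S$, then its adhesion set meets $X$ only in $A_X$. At most one such edge leads up, say to $\tau\in S$, and its adhesion set is a clique of the torso at $\tau$. So $N(C')\cap(X\setminus A_X)$ is empty or is a clique of that torso contained in $X_\tau$.

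Consequently $G_X-A_X$ is a disjoint union of graphs on the sets $X_\tau$, each a subgraph of the torso at $\tau$ avoiding $A_\tau$. This proves \ref{r:torso}.
\end{proof}

By \ref{r:conn}, every edge of $G$ lies within a region or joins a region to one of its upper neighbors. The sets $C(X')$, for the children $X'$ of $X$, are the components of $C(X)\setminus X$. We call them the \emph{branches} of $X$.

We now partition each region. Property \ref{c:branch} below is what lets the two layouts share their coordinates.

\begin{lemma}\label{lem:cells}
For every region $X$ there are a layering $\lambda$ of $G_X-A_X$, a partition of $X\setminus A_X$ into \emph{cells}, and a rooted $(s+1)$-tree $\mathcal C_X$ whose vertices are the cells and auxiliary vertices $z_0,\dots,z_s$, such that the following hold.
\begin{enumerate}
\item\label{c:thin} Every cell has at most $m$ vertices in each layer.
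\item\label{c:edges} The ends of every edge of $G_X-A_X$ lie in the same cell or in adjacent cells of $\mathcal C_X$.
\item\label{c:branch} Let $K$ be a branch of $X$ that has a neighbor in $X\setminus A_X$, and let $j=|N(K)\setminus X|$. There is a cell $Y_K$ containing a neighbor of $K$, such that every neighbor of $K$ in $X\setminus A_X$ lies in $Y_K$ or in an upper neighbor of $Y_K$. Moreover, the tree path from the root to $Y_K$ starts with $z_0,\dots,z_j$, and these are upper neighbors of $Y_K$.
\end{enumerate}
\end{lemma}
\begin{proof}
Write $C=C(X)$, $A=A_X$ and $Z=N(C)$. Take a layering $\lambda$ and a tree-decomposition of $G_X-A$ as in Lemma~\ref{lem:regions}\ref{r:torso}. For each branch $K$, the clique $N(K)\cap(X\setminus A)$ lies in some bag. Attach to that bag a new leaf bag consisting of this clique and $K$. The result is a tree-decomposition of $G[C\setminus A]$ with two properties. Every bag has at most $c$ vertices of $X$ in each layer. And if a connected subset of $C\setminus A$ meets $X$ and meets a bag, then it meets that bag in a vertex of $X$.

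We choose the cells recursively. The recursion starts with the components of $C\setminus A$ that meet $X$. Given a current set $D$, we choose a nonempty cell $Y\subseteq D\cap X$ and continue with each component $D'$ of $D\setminus Y$ that meets $X$. Along with $D$ we maintain a family of at most $n_0$ pairwise disjoint connected sets of $G$, called \emph{guards}, such that:
\begin{itemize}
\item the guards are disjoint from $D$ and cover $N(D)$;
\item each guard meets $N(D)$ in the empty set, in a single vertex of $Z\cup A$, or in a subset of one cell.
\end{itemize}
At the start, the guards are the singletons of $N(D)\subseteq Z\cup A$.

First suppose that $D$ is adjacent to at most $s-1$ guards. Let $Y$ consist of one vertex of $D\cap X$. For each $D'$, the new guards are $Y$ and the guards adjacent to $D$. There are at most $s\leq n_0$ of them.

Now suppose that $D$ is adjacent to at least $s$ guards. Let $\mathcal F$ be the family of connected subsets of $D$ that meet $X$ and are adjacent to at least $s$ guards. Note that $D\in\mathcal F$. By sparsity, at most $f(n_0)$ members of $\mathcal F$ are pairwise disjoint. By Lemma~\ref{lem:helly} and the two properties above, some subset of $D\cap X$ with at most $c\,f(n_0)\leq m$ vertices in each layer meets every member of $\mathcal F$. Let $Y$ be an inclusion-minimal subset of it that still meets every member.

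Fix a component $D'$ of $D\setminus Y$ that meets $X$. Since $D'\notin\mathcal F$, it is adjacent to at most $s-1$ guards. Call the other guards \emph{free}. For every $y\in Y$, minimality gives a member $F_y\in\mathcal F$ with $F_y\cap Y=\{y\}$. This member is adjacent to a free guard, so it contains a path $P_y$ from $y$ to a vertex with a neighbor in a free guard. If $P_y-y$ is nonempty, then it lies in a component of $D\setminus Y$ that is adjacent to a free guard. Hence $P_y$ avoids $D'$.

Distribute the vertices of $\bigcup_{y\in Y}P_y$ among the free guards, by repeatedly adding an unassigned vertex to an adjacent free guard. The resulting sets are disjoint and connected, avoid $D'$, and together with the other guards cover $N(D')\subseteq N(D)\cup Y$. An enlarged guard meets $N(D')$ only in $Y$. So we have a valid family of guards for $D'$, and their number is unchanged.

In both cases $D'$ is adjacent to at most $s-1$ of the guards of $D$. With $\alpha(D)=|N(D)\cap(Z\cup A)|$, the conditions on the guards therefore give
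\begin{equation}\label{eq:count}
 \alpha(D')+\bigl|\{\text{cells other than $Y$ that meet }N(D')\}\bigr|\leq s-1 .
\end{equation}

We can now define $\mathcal C_X$. The vertices $z_0,\dots,z_s$ form a clique and, in this order, a tree path starting at the root $z_0$. Put $a(D)=\min\{\alpha(D),s\}$. The cell chosen in a starting set $D$ is a child of $z_{a(D)}$. The cell chosen in $D'$ is a child of the cell chosen in $D$. The upper neighbors of the cell chosen in any set $D$ are $z_0,\dots,z_{a(D)}$ and the cells meeting $N(D)$. Since $N(D')\subseteq N(D)\cup Y$ and $N(D')\cap Y\neq\emptyset$, the containments required of a rooted $(s+1)$-tree hold. The cell chosen in a starting set has at most $s+1$ upper neighbors, and by \eqref{eq:count} so does every other cell.

Property \ref{c:thin} holds by construction. For \ref{c:branch}, note that $K$ is connected and avoids $A$ and all cells. So $K$ stays in the same current set as each of its neighbors in $X\setminus A$, until that neighbor is put into a cell. Let $D$ be the last current set containing $K$, and let $Y_K$ be the cell chosen in $D$. Then $Y_K$ contains a neighbor of $K$, and all neighbors of $K$ in $X\setminus(A\cup Y_K)$ lie in $N(D)$. Also $N(K)\setminus X\subseteq N(D)\cap Z$, and $j\leq s-1$ by Lemma~\ref{lem:regions}\ref{r:few}. Thus $a(D)\geq j$. As $a$ does not increase during the recursion, \ref{c:branch} follows.

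Finally, consider an edge of $G[X\setminus A]$ whose ends lie in different cells. The end that is put into a cell first lies in $N(D)$ for the set $D$ in which the cell of the other end is chosen. So the two cells are adjacent. Every other edge of $G_X-A$ joins two neighbors of a branch $K$, and their cells lie in the clique $\up(Y_K)\cup\{Y_K\}$. This proves \ref{c:edges}.
\end{proof}

\section{Upper bounds -- Proofs of Theorems~\ref{thm:qn}, \ref{thm:kst} and \ref{thm:tn}}\label{sec:upper}
The first two theorems are instances of the following statement.

\begin{theorem}\label{thm:general}
If $G$ is $(s,f)$-sparse and has a $c$-decomposition, then
\[
 \qn(G)\leq14\,s\,m^2\,2^s,
\]
where $m$ is given by \eqref{eq:param}.
\end{theorem}
\begin{proof}
Components can be laid out one after another with the same queues, so we assume that $G$ is connected. Apply Lemmas~\ref{lem:regions} and~\ref{lem:cells}.

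We first order each region $X$. Apply Lemma~\ref{lem:order} to $\mathcal C_X$, with arbitrary orders on the children. For $v\in X\setminus A_X$, let $Y(v)$ be its cell. Choose numbers $\iota(v)\in\{1,\dots,m\}$ for $v\in X$ that are distinct on $A_X$, and distinct on the intersection of any cell with any layer. The order on $X$ starts with $A_X$. The other vertices follow, sorted first by $\lambda(v)$, then by the position of $Y(v)$, and then by $\iota(v)$.

Call a pair $(u,v)$ of vertices of $X\setminus A_X$ \emph{admissible} if $|\lambda(u)-\lambda(v)|\leq1$ and $Y(u)\in\up(Y(v))\cup\{Y(v)\}$. We allow $u=v$. The \emph{type} of such a pair is
\[
 \theta(u,v)=\bigl(\lambda(v)-\lambda(u),\ \iota(u),\ \iota(v),\ w(Y(u)Y(v))\bigr),
\]
where the word is taken to be empty if $Y(u)=Y(v)$.

The admissible pairs of one type in $X$ form a monotone set. To see this, let $\theta(u,v)=\theta(u',v')$ and $u<u'$. If $\lambda(u)<\lambda(u')$, then $\lambda(v)<\lambda(v')$. Otherwise $\lambda(u)=\lambda(u')$ and $\lambda(v)=\lambda(v')$. Since $\iota(u)=\iota(u')$, we then have $Y(u)<Y(u')$. This implies $Y(v)<Y(v')$, trivially if the word is empty and by Lemma~\ref{lem:order}\ref{o:mono} if it is not. In either case $v<v'$.

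For each branch $K$ of $X$ with a neighbor in $X\setminus A_X$, fix a neighbor $v_K\in Y_K$. For every neighbor $u\in X\setminus A_X$ of $K$, the pair $(u,v_K)$ is admissible. This follows from Lemma~\ref{lem:cells}\ref{c:branch}, as $u$ and $v_K$ are equal or adjacent in $G_X$. Sort these branches by the positions of the vertices $v_K$, breaking ties arbitrarily, and put all other branches first. This orders the children of $X$ in $\mathcal R$.

Now apply Lemma~\ref{lem:order} to $\mathcal R$ with these orders on the children. The order $<$ on $V(G)$ lists the regions in the resulting order, each region in its own order.

We orient every edge as a pair $(u,v)$ and give it a label. Let $X$ denote the region of $u$. There are four kinds of edges.
\begin{enumerate}[label=(\arabic*)]
\item If the edge lies within a region $X$ and meets $A_X$, choose $u\in A_X$. The label is $(1,\iota(u))$.
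\item If it lies within $X\setminus A_X$, orient it so that $(u,v)$ is admissible, which is possible by Lemma~\ref{lem:cells}\ref{c:edges}. The label is $(2,\theta(u,v))$.
\item If it joins $u\in A_X$ to $v\in X'$, where $X\in\up(X')$, the label is $(3,w(XX'),\iota(u))$.
\item If it joins $u\in X\setminus A_X$ to $v\in X'$, where $X\in\up(X')$, let $K$ be the branch of $X$ containing $v$. The label is $(4,w(XX'),\theta(u,v_K))$.
\end{enumerate}

\begin{claim}
The edges with any given label form a monotone set.
\end{claim}
\begin{proof}
Let $(u,v)$ and $(u',v')$ have the same label, with $u<u'$. Suppose first that $u$ and $u'$ lie in different regions. For kinds (1) and (2), the vertices $v$ and $v'$ lie in these same regions, so $v<v'$. For kinds (3) and (4), the region of $v$ precedes that of $v'$ by Lemma~\ref{lem:order}\ref{o:mono}.

Now suppose that $u$ and $u'$ lie in one region $X$. Kinds (1) and (3) cannot occur, since $\iota$ is injective on $A_X$. Kind (2) was treated above. For kind (4), let $K$ and $K'$ be the branches of $X$ containing $v$ and $v'$. As $\theta(u,v_K)=\theta(u',v_{K'})$, we have $v_K<v_{K'}$. So $K\neq K'$, and $K$ precedes $K'$. By Lemma~\ref{lem:order}\ref{o:child}, the region of $v$ precedes that of $v'$.
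\end{proof}

Thus every label defines a queue, and it remains to count the labels. Words in $\mathcal R$ are subsets of $\{0,\dots,s-1\}$, and words in $\mathcal C_X$ are subsets of $\{0,\dots,s\}$. So the first three kinds use at most $m$, $3m^22^{s+1}$ and $m2^s$ labels, respectively.

Consider an edge of kind (4). Write $K=C(X_1)$ for a child $X_1$ of $X$, and put $j=|N(K)\setminus X|\leq s-1$. By Lemma~\ref{lem:regions}\ref{r:conn}, we have $|\up(X_1)|\leq j+1$. Lemma~\ref{lem:order}\ref{o:low} then gives
\[
 w(XX')\subseteq\{0,\dots,j\}.
\]
On the other hand, Lemma~\ref{lem:cells}\ref{c:branch} and Lemma~\ref{lem:order}\ref{o:high} give
\[
 w(Y(u)Y_K)\subseteq\{j+1,\dots,s\}.
\]
Hence the two words in the label are determined by $j$ and their union. So kind (4) uses at most $3m^2\cdot s\,2^{s+1}$ labels. The four bounds add up to at most $14sm^22^s$.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:qn} and \ref{thm:kst}]
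For a $K_t$-minor-free graph, Theorem~\ref{thm:structure} and Lemma~\ref{lem:sparse} allow us to take $c=t^{O(1)}$, $s=t-1$ and $f(n)=n^2+1$. Then $m=t^{O(1)}$. A $K_{s,t}$-minor-free graph with $s\leq t$ has no $K_{2t}$ minor, so we can take $c=t^{O(1)}$ and $f(n)=tn^s+1$. Then $n_0=t^{O(s)}$ and $m=t^{O(s^2)}$. In both cases, apply Theorem~\ref{thm:general}.
\end{proof}

We turn to track layouts. The aim is to color the vertices so that the label of an edge can be read from the colors of its ends. The next lemma deals with the part of the label that takes few values. It is a variant of a construction of Gu\'spiel and Gutowski~\cite{GG17}.

\begin{lemma}\label{lem:record}
Let $\delta\geq1$, and let $G$ be a graph all of whose minors are $\delta$-degenerate. Suppose that every edge has an orientation and one of $L$ values. Then $G$ has a proper coloring with $(2\delta L)^{O(\delta)}$ colors such that the edges between any two color classes all have the same value and are all oriented from the same class.
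\end{lemma}
\begin{proof}
Fix a vertex order in which every vertex $v$ has a set $P(v)$ of at most $\delta$ earlier neighbors. Let $G^*$ be the graph in which each $v$ is adjacent to $P(v)$ and to $P(x)$ for all $x\in P(v)$, and in which each $P(v)$ is a clique.

Any set $S$ of vertices spans $O(\delta^3|S|)$ edges of $G^*$. Indeed, the vertices $v\in S$ account for $O(\delta^2|S|)$ of these edges. Assign each remaining edge within $S$ to a vertex $v\notin S$ such that $P(v)$ contains its ends. Each $v$ receives at most $\delta^2$ edges. Keeping one edge for each such $v$ gives a minor of $G$ on $S$, which has at most $\delta|S|$ edges. So there are at most $\delta^3|S|$ remaining edges.

Hence $G^*$ has a proper coloring $\varphi$ with $O(\delta^3)$ colors. Give $v$ a new color consisting of $\varphi(v)$ and a list. For each $x\in P(v)$, the list contains $\varphi(x)$ together with the value and the orientation of the edge between $x$ and $v$. If $x\in P(v)$, then $\varphi(x)$ occurs exactly once in the list of $v$, and $\varphi(v)$ does not occur in the list of $x$. So the two new colors determine the value and the orientation of the edge.
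\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:tn}]
We may assume that $G$ is connected, as track layouts of components can be concatenated. Use the order and the labels from the proof of Theorem~\ref{thm:general}, with $s=t-1$ and $m=t^{O(1)}$. After deleting its words, a label takes one of $O(m^2)$ values. All $K_t$-minor-free graphs are $O(t\sqrt{\log t})$-degenerate~\cite{Kos84,Tho84}. So Lemma~\ref{lem:record} gives a proper coloring with $2^{O(t\log^{3/2}t)}$ colors that determines the orientation of each edge and its label except for the words.

We refine this coloring. Let $\gamma$ denote a proper $(s+2)$-coloring of $\mathcal R$ and of each $\mathcal C_X$. A vertex $v$ in a region $X'$ records the following.
\begin{enumerate}[label=(\alph*)]
\item The color $\gamma(X')$, and the pairs $(\gamma(X),w(XX'))$ for all $X\in\up(X')$.
\item If $v\notin A_{X'}$, the color $\gamma(Y(v))$, and the pairs $(\gamma(Y),w(YY(v)))$ for all cells $Y\in\up(Y(v))$.
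\item The set of triples $\bigl(\gamma(X),\gamma(Y(u)),w(Y(u)Y_K)\bigr)$, taken over all $X\in\up(X')$ and all $u\in N(C(X'))\cap(X\setminus A_X)$. Here $K$ is the branch of $X$ containing $X'$.
\end{enumerate}
In (c), the cells $Y(u)$ for a fixed $X$ lie in the clique $\up(Y_K)\cup\{Y_K\}$. So the first two entries of a triple determine the third, and the parent $X=\p(X')$ contributes at most $s+2$ triples. All other regions together contribute at most $s-1$ triples, by Lemma~\ref{lem:regions}\ref{r:few}. Thus the record has $O(s)$ entries of $O(s)$ bits each, and the refined coloring has $2^{O(t^2)}$ colors.

For an edge $(u,v)$, the words in its label can be looked up in the record of $v$, using the $\gamma$-colors of the region and the cell of $u$. For an edge of kind (2), the word is empty exactly when the two cells have the same $\gamma$-color. Hence all edges between two color classes have the same label and are oriented from the same class. They form a monotone set, so no two of them cross.
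\end{proof}

\section{Nonrepetitive colorings -- Proof of Theorem~\ref{thm:pi}}\label{sec:nonrep}
A layering with layers $V_0,V_1,\dots$ is \emph{shadow-complete} if, for every $i\geq1$, the neighborhood of each component of $V_i\cup V_{i+1}\cup\cdots$ is a clique. We use two known results.

\begin{lemma}[\cite{KP08}; see also \cite{DMW17}]\label{lem:shadow}
If $G$ has a shadow-complete layering with layers $V_0,V_1,\dots$, then $\pi(G)\leq4\max_i\pi(G[V_i])$.
\end{lemma}

\begin{lemma}[\cite{DEJWW}]\label{lem:product}
Suppose that $G$ has a layering and a vertex partition such that every part has at most $m$ vertices in each layer. If identifying each part to a single vertex gives a graph of tree-width at most $k$, then $\pi(G)\leq m\,4^{k+1}$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:pi}]
We first show the following by induction on $k$. Let the vertex set of a graph $G'$ be partitioned into sets that are the vertices of a rooted $k$-tree, so that every edge of $G'$ joins equal or adjacent sets. Suppose that for each set $X$, the union of its descendants has a clique as its neighborhood in $G'$. Then
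\begin{equation}\label{eq:pi}
 \pi(G')\leq4^k\max_X\pi(G'[X]).
\end{equation}
For $k=0$ there is only one set. For $k\geq1$, depth defines a layering of $G'$. A component of the vertices of depth at least $i$ lies among the descendants of the top vertex of one piece of depth $i$. So the layering is shadow-complete. There are no edges between different pieces of the same depth, and each piece satisfies the hypothesis with $k-1$ by \ref{P1}. Now \eqref{eq:pi} follows from Lemma~\ref{lem:shadow}.

Let $G$ be connected and $K_t$-minor-free, and take regions and cells with $s=t-1$ and $m=t^{O(1)}$. Obtain $G'$ from $G$ by turning every set $N(C(X))$ into a clique. The new edges join equal or adjacent regions, because $\up(X)$ is a clique of $\mathcal R$. If $X'$ is a descendant of $X$, then $N(C(X'))\subseteq C(X)\cup N(C(X))$. It follows that $C(X)$ has the same neighborhood in $G'$ as in $G$, and that $G'[X]=G_X$.

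Give the vertices of $A_X$ colors of their own. Lemmas~\ref{lem:cells} and~\ref{lem:product} then show that $\pi(G_X)\leq m+m\,4^{s+2}$. By \eqref{eq:pi},
\[
 \pi(G)\leq\pi(G')\leq4^s\,(m+m\,4^{s+2})=16^t\,t^{O(1)}.\qedhere
\]
\end{proof}

\section{Open Problems}\label{sec:open}
The polynomial in Theorem~\ref{thm:qn} has a large degree, inherited from Theorem~\ref{thm:structure}. Is there a proof of a bound $2^{O(t)}$ that avoids the structure theorem? It would be enough to construct the regions and cells directly.

For $K_{s,t}$-minor-free graphs, we lose in the crude count of Lemma~\ref{lem:sparse}, which is applied twice. Is their queue-number at most $2^{O(s)}t^{O(1)}$? This would be a common strengthening of Theorem~\ref{thm:kst} and of the single exponential form of Theorem~\ref{thm:qn}.

Finally, our proof of Theorem~\ref{thm:pi} pays for the two partitions separately. Can they share their cost, as they do for queues, so that $16^t$ becomes $4^t$?

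\begin{thebibliography}{99}
\bibitem{BW24} J.~Balogh and E.~P. White. Grid-drawings of graphs in three-dimensions. arXiv:2404.02369, 2024.

\bibitem{BDHK} M.~A. Bekos, G.~Da~Lozzo, P.~Hlin\v{e}n\'y, and M.~Kaufmann. Product structure meets track layouts. arXiv:2608.27096, 2026.

\bibitem{DEJWW} V.~Dujmovi\'c, L.~Esperet, G.~Joret, B.~Walczak, and D.~R. Wood. Planar graphs have bounded nonrepetitive chromatic number. \emph{Adv. Comb.}, Paper No.~5, 2020.

\bibitem{Grid} V.~Dujmovi\'c, R.~Hickingbotham, J.~Hodor, G.~Joret, H.~La, P.~Micek, P.~Morin, C.~Rambaud, and D.~R. Wood. The grid-minor theorem revisited. In \emph{Proc. SODA}, 2024.

\bibitem{DJMMUW} V.~Dujmovi\'c, G.~Joret, P.~Micek, P.~Morin, T.~Ueckerdt, and D.~R. Wood. Planar graphs have bounded queue-number. \emph{J. ACM}, 67(4):22, 2020.

\bibitem{DMW05} V.~Dujmovi\'c, P.~Morin, and D.~R. Wood. Layout of graphs with bounded tree-width. \emph{SIAM J. Comput.}, 34(3):553--579, 2005.

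\bibitem{DMW17} V.~Dujmovi\'c, P.~Morin, and D.~R. Wood. Layered separators in minor-closed graph classes with applications. \emph{J. Combin. Theory Ser. B}, 127:111--147, 2017.

\bibitem{GSW} M.~Gorsky, M.~T. Seweryn, and S.~Wiederrecht. Polynomial bounds for the Graph Minor Structure Theorem. In \emph{Proc. FOCS}, 2025. arXiv:2504.02532.

\bibitem{GG17} G.~Gu\'spiel and G.~Gutowski. Universal targets for homomorphisms of edge-colored graphs. \emph{J. Combin. Theory Ser. B}, 127:53--64, 2017.

\bibitem{HLR92} L.~S. Heath, F.~T. Leighton, and A.~L. Rosenberg. Comparing queues and stacks as mechanisms for laying out graphs. \emph{SIAM J. Discrete Math.}, 5(3):398--412, 1992.

\bibitem{HR92} L.~S. Heath and A.~L. Rosenberg. Laying out graphs using queues. \emph{SIAM J. Comput.}, 21(5):927--958, 1992.

\bibitem{ISW} F.~Illingworth, A.~Scott, and D.~R. Wood. Product structure of graphs with an excluded minor. \emph{Trans. Amer. Math. Soc. Ser. B}, 11:1233--1248, 2024.

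\bibitem{Kos84} A.~V. Kostochka. Lower bound of the Hadwiger number of graphs by their average degree. \emph{Combinatorica}, 4(4):307--316, 1984.

\bibitem{KP08} A.~K\"undgen and M.~J. Pelsmajer. Nonrepetitive colorings of graphs of bounded tree-width. \emph{Discrete Math.}, 308(19):4473--4478, 2008.

\bibitem{Pup26} S.~Pupyrev. Tripod reordering: a 33-queue layout of planar graphs. arXiv:2611.14817, 2026.

\bibitem{RS86} N.~Robertson and P.~D. Seymour. Graph minors. V. Excluding a planar graph. \emph{J. Combin. Theory Ser. B}, 41(1):92--114, 1986.

\bibitem{RS03} N.~Robertson and P.~D. Seymour. Graph minors. XVI. Excluding a non-planar graph. \emph{J. Combin. Theory Ser. B}, 89(1):43--76, 2003.

\bibitem{Tho84} A.~Thomason. An extremal function for contractions of graphs. \emph{Math. Proc. Cambridge Philos. Soc.}, 95(2):261--265, 1984.

\bibitem{Wie17} V.~Wiechert. On the queue-number of graphs with bounded tree-width. \emph{Electron. J. Combin.}, 24(1):P1.65, 2017.
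\end{thebibliography}

\end{document}
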